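# A short proof of boundary stabilization for multi-dimensional quasilinear hyperbolic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Yang recently proved that a strict $L^2$ Lyapunov inequality for the linearization of a symmetrizable quasilinear hyperbolic system gives global existence and exponential $H^s$ decay of small solutions. The boundary is non-characteristic and carries a nonlinear feedback. Bounded domains and periodic cylinders were treated by different arguments. We prove both theorems, at full strength, by one elementary argument. It uses no Shapiro–Lopatinskii condition, no Agmon–Douglis–Nirenberg estimate, no fractional Sobolev space and no nonlinear estimate on the boundary.

## 1. The theorem and what is new

### Statement

Let $1\le m\le d$, let $\omega\subset\mathbb R^m$ be a bounded smooth domain, and put
$$\Omega=\omega\times\mathbb T^{d-m},\qquad \Gamma=\partial\Omega .$$
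Let $\nu$ be the outward unit normal. We consider the system
$$U_t+\sum_{j=1}^dA_j(U)\partial_jU=Q(U)\quad\text{in }\Omega, \tag{1}$$
where $A_j$ and $Q$ are smooth near $0\in\mathbb R^n$ and $Q(0)=0$. Write $A_j^0=A_j(0)$, $Q_0=Q_U(0)$, $A_\nu=\sum\nu_jA_j$ and $A^0_\nu=\sum\nu_jA^0_j$. We assume the following.

**(H1)** There is a smooth symmetric positive definite matrix $M(x,U)$, $x\in\overline\Omega$, such that every $MA_j$ is symmetric. For some $\lambda_0>0$, the matrix $M_0=M(\cdot,0)$ satisfies
$$\sum_j\partial_j(M_0A_j^0)+M_0Q_0+Q_0^\top M_0\le-2\lambda_0M_0 .$$

**(H2)** $A_\nu^0(x)$ is invertible for every $x\in\Gamma$.

Let $\pi_\pm(x)$ be the spectral projections of $A^0_\nu(x)$ for its positive and negative eigenvalues. The feedback prescribes the incoming part of $U$ in terms of the outgoing part:
$$\pi_-U=\varphi(x,U)\quad\text{on }\Gamma. \tag{2}$$
Here $\varphi$ is smooth, takes values in $\operatorname{ran}\pi_-(x)$, depends on $U$ only through $\pi_+U$, and satisfies $\varphi(x,0)=0$. The linearized condition is $BU=0$, where $B(x)=\pi_-(x)-\varphi_U(x,0)$.

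**(H3)** $w\cdot M_0A^0_\nu w>0$ for every $x\in\Gamma$ and every nonzero $w\in\ker B(x)$.

Initial data are *compatible* if the time derivatives at $t=0$, computed from (1), satisfy (2) and its time derivatives through order $s-1$. Put $\mathcal X^k=\bigcap_{j=0}^kC^j_tH^{k-j}(\Omega)$.

**Theorem.** *Assume* (H1)–(H3). *Let $s>d/2+1$ be an integer and let $0<\lambda<\lambda_0$. There are $\delta,C>0$ such that every compatible $U_0$ with $\|U_0\|_{H^s}\le\delta$ generates a unique global solution $U\in\mathcal X^s$ of* (1)–(2), *and*
$$\|U(t)\|_{H^s}\le Ce^{-\lambda t}\|U_0\|_{H^s}\qquad(t\ge0).$$

The case $m=d$ is Theorem 2.2 of Yang [11]. The case $m=1$, $\omega=(0,1)$ is Theorem 2.3 there. Indeed, in the characteristic coordinates $U=\Pi(\zeta_-,\zeta_+)$ of [11], the feedback $\zeta_-=\Phi(x,\zeta_+)$ is (2) with $\varphi=\Pi(\Phi,0)$, and Assumptions 2.1, 1.1 and 2.2 there give (H1), (H2) and (H3).

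### Previous work

In one dimension, stability in Sobolev norms is obtained from energies of time derivatives; see Coron, d'Andréa-Novel and Bastin [3]. In several dimensions, linear systems were treated by Herty–Thein [5] and Yang–Yong [12], and quasilinear Maxwell equations by Pokojovy–Schnaubelt [8].

To my knowledge, [11] contains the only previous proofs of the two theorems above. On bounded domains, it verifies the Shapiro–Lopatinskii condition and applies the elliptic boundary estimates of Agmon–Douglis–Nirenberg [1] at every order up to $s$. On cylinders, it uses a separate hierarchy of $s+1$ weighted energies. Both arguments rest on four propositions of nonlinear estimates, two of which work in half-integer Sobolev spaces on $\Gamma$.

### What is new

The contribution is the proof; the cases $1<m<d$ are a by-product. There are three simplifications.

1. **Boundary dissipation replaces elliptic boundary theory.** Time derivatives satisfy an energy inequality with the right decay rate. Tangential derivatives control the $H^s$ norm, but on a curved domain their energy inequality allows growth. That inequality does, however, contain a boundary dissipation term. By subtracting a layer of width $\varepsilon$ and applying Plancherel's theorem, we bound the growth by the decaying energy plus $\varepsilon$ times this dissipation, up to lower-order terms. This is the main new step, and it treats both geometries at once.
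2. **The feedback is made linear** by an explicit change of unknown. The nonlinear terms then need only one product inequality in $L^2(\Omega)$.
3. **Only the orders $0$ and $s$ are estimated.** Interpolation handles the rest.

Several ingredients are borrowed. The observation that (H2) forces ellipticity is Yang's. Tangential energy estimates and recovery of normal derivatives are classical [6, 9]. Linearizing a boundary condition by a change of unknown is a known device; see [2, Section 2]. Bounding a high norm by the $L^2$ norm follows the damping estimates of Mascia–Zumbrun [7]; see also [4].

Besides textbook facts about integer-order Sobolev spaces, we quote only the classical short-time theory, on which [11] also relies.

**Local existence** (Schochet [10, Appendix A, Theorem A2], with the usual continuation argument). *Consider a symmetrizable system $V_t+\sum A_j(x,V)\partial_jV=Q(x,V)$ with smooth coefficients on a bounded smooth domain. Impose a smooth linear boundary condition $B(x)V=0$ of locally constant rank. Suppose that, for small $|V|$, the matrix $A_\nu$ is invertible and $\ker B$ is a maximal subspace on which $MA_\nu\ge0$. For each integer $s>d/2+1$ there is $r_0>0$ such that compatible data of $H^s$ norm at most $r_0$ generate a unique maximal solution in $\mathcal X^s$. This solution is global if its $H^s$ norm stays at most $r_0$.*

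This applies to our $\Omega$, which is diffeomorphic to a bounded smooth domain of $\mathbb R^d$. To see this, use the embedding $(x_1,\theta)\mapsto e^{x_1}(\cos\theta,\sin\theta)$ once for each circle factor.

## 2. Reduction to a linear boundary condition

We write $\|\cdot\|$, $\|\cdot\|_k$ and $|\cdot|_\Gamma$ for the norms of $L^2(\Omega)$, $H^k(\Omega)$ and $L^2(\Gamma)$. Fix a collar $x=p-\rho\nu(p)$, with $p\in\Gamma$ and $0\le\rho\le\rho_0\le1$. A smooth function $f$ on $\Gamma$, such as $\nu$ or $B$, is extended to $\overline\Omega$ as $\chi(\rho)f(p)$, where $\chi$ is a fixed cutoff equal to $1$ near $0$.

### The product inequality

A *monomial of degree $\ell$* in $V$ is an expression
$$f(x,V)\,\partial^{\alpha_1}V_{i_1}\cdots\partial^{\alpha_\ell}V_{i_\ell},$$
where $f$ is smooth and the $\alpha_i$ are spatial multi-indices, possibly zero. Its *weight* is $\sum|\alpha_i|$ and its *order* is $\max|\alpha_i|$. An expression is *quadratic* if its components are finite sums of monomials of degree at least $2$. By Taylor's formula, a smooth function $f(x,V)=O(|V|^\ell)$ is a sum of monomials of degree $\ell$ and weight $0$.

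For small $\|V\|_s$, every quadratic expression $\mathcal N$ of weight at most $s+1$ and order at most $s$ satisfies
$$\|\mathcal N\|\le C\|V\|_s^2. \tag{3}$$
Indeed, let $\sigma=s-1>d/2$. Sobolev's embedding gives $H^{\sigma-k}\subset L^{2\sigma/k}$ for $0\le k\le\sigma$. By Hölder's inequality,
$$\|u_1\cdots u_\ell\|\le C\prod_i\|u_i\|_{\sigma-k_i}\qquad\text{if }k_i\ge0,\ \ \sum k_i\le\sigma. \tag{4}$$
Take $k_i=\max(|\alpha_i|-1,0)$. If at least two $\alpha_i$ are nonzero, the bound on the weight gives $\sum k_i\le s-1$. Otherwise the bound on the order does. This proves (3).

### The change of unknown

The matrix $B$ maps into $\operatorname{ran}\pi_-$ and is the identity there, so it is a projection onto $\operatorname{ran}\pi_-$. Put
$$N(x,U)=\varphi(x,U)-\varphi_U(x,0)U=O(|U|^2),$$
extend $N$ to $x\in\overline\Omega$, and set
$$V=U-N(x,U).$$
On $\Gamma$ we have $BN=N$, and hence
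$$BV=\pi_-U-\varphi(x,U).$$
Thus (2) becomes $BV=0$. By the chain rule, the compatibility conditions correspond.

The map $U\mapsto V$ has a smooth inverse near $0$, uniformly in $x$. By (3), $\|U\|_s$ and $\|V\|_s$ are comparable when either is small. By (4), applied to space-time derivatives, both maps preserve $\mathcal X^s$.

With $J=I-N_U$, the unknown $V$ solves a system with coefficients, source and symmetrizer
$$\tilde A_j=JA_jJ^{-1},\qquad \tilde Q=JQ-\sum_j\tilde A_jN_{x_j},\qquad \tilde M=J^{-\top}MJ^{-1}.$$
Since $J(x,0)=I$ and $N_{x_j}=O(|U|^2)$, the matrices $A_j^0$, $Q_0$ and $M_0$ are unchanged. We drop the tildes. It now suffices to prove the theorem for
$$LV=q(x,V)\ \text{ in }\Omega,\qquad BV=0\ \text{ on }\Gamma, \tag{5}$$
where $q=O(|V|^2)$ and
$$L=L_0+\sum_ja_j\partial_j,\qquad L_0=\partial_t+\sum_jA_j^0\partial_j-Q_0,\qquad a_j=A_j(x,V)-A_j^0=O(|V|).$$

Split $w\in\mathbb R^n$ as $(w-Bw)+Bw$, where $w-Bw\in\ker B$. Then (H3), compactness of $\Gamma$ and Young's inequality give
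$$w\cdot MA_\nu w\ge c|w|^2-C|Bw|^2\qquad\text{on }\Gamma, \tag{6}$$
first at $V=0$ and then, by continuity, for small $|V|$. So $MA_\nu$ is positive on $\ker B$. This subspace is maximal, because its dimension $\operatorname{rank}\pi_+$ is the number of positive eigenvalues of the invertible matrix $MA_\nu$. Local existence therefore applies to (5).

## 3. Three lemmas

Let $V\in\mathcal X^s$ solve (5) on $[0,T)$, with
$$h(t):=\|V(t)\|_s\le r.$$
Here $r\le\min(1,r_0)$ is small. Constants do not depend on $V$ or $T$, and they remain valid when $r$ is decreased. We collect all errors in
$$R=h\,(\|V\|_{s-1}+h^2)\le 2h^2 .$$
The interpolation inequality $\|V\|_{s-1}\le\theta\|V\|_s+C_\theta\|V\|$ and Young's inequality show that
$$R\le(\theta+r)h^2+C_\theta\|V\|^2\qquad\text{for every }\theta>0. \tag{7}$$

Define the vector fields $X_j=\partial_j-\nu_j\sum_{k\le m}\nu_k\partial_k$ for $j\le m$, and the families
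$$\mathcal Z=\{\partial_t,\partial_{m+1},\dots,\partial_d\},\qquad\mathcal T=\mathcal Z\cup\{X_1,\dots,X_m\}.$$
The fields in $\mathcal Z$ commute with $L_0$. The fields in $\mathcal T$ are tangent to $\mathbb R\times\Gamma$ and span its tangent spaces.

A *letter* is an element of $\mathcal T\cup\{\partial_1,\dots,\partial_m\}$, and a *word* is a product of letters. We write $\mathcal T^k$ and $\mathcal Z^k$ for the words of length $k$ in the two families. Letters are scalar operators. Hence, for a word $W$ of length $k$:

- $[L_0,W]$ has order at most $k$;
- $[B,W]$ has order at most $k-1$;
- permuting the letters changes $W$ by an operator of order at most $k-1$.

**Lemma 1 (errors).**

(a) *Let $S$ be a linear differential operator in $(t,x)$ with smooth coefficients independent of $t$. If its order is at most $s$, then $\|SV\|\le Ch$. If its order is at most $s-1$, then $\|SV\|^2+|SV|_\Gamma^2\le CR$.*

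(b) *If $W$ is a word of length $k\le s$, then $\|LWV-[L_0,W]V\|\le Ch^2$. If $k=s-1$, then $LWV\in H^1((0,T')\times\Omega)$ for all $T'<T$.*

*Proof.* Use (5) to eliminate time derivatives. A letter then turns a monomial into a sum of monomials of no smaller degree, and it raises weight and order by at most one.

(a) By induction, if $S$ has order $k$, then $SV$ is a linear spatial operator of order at most $k$ applied to $V$, plus a quadratic expression of weight at most $k$. So (3) gives $\|SV\|\le C(\|V\|_k+h^2)$ for $k\le s$. The second claim follows from this and the inequality
$$\|v\|^2+|v|_\Gamma^2\le C\|v\|\,\|v\|_1,$$
which comes from the divergence theorem for $|v|^2\nu$.

(b) By (5) and Leibniz's rule,
$$LWV-[L_0,W]V=Wq+\sum_ja_j[\partial_j,W]V-\sum_j\sum_{W_1,W_2}(W_1a_j)(W_2\partial_jV).$$
The last sum runs over the splittings of $W$ into complementary subwords with $W_1$ nonempty. For $k=s$ the identity holds in distributions, since the coefficients of $L$ are $C^1$ in $(t,x)$. The right side is quadratic, of weight at most $k+1$ and order at most $k$. Apply (3) to it and, when $k=s-1$, to its first derivatives. ∎

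For the next lemma, put $e(w)=\int_\Omega w\cdot M(x,V)w\,dx$, which is comparable to $\|w\|^2$.

**Lemma 2 (energy).** *Every $w\in\mathcal X^1$ satisfies*
$$e(w)'+2\lambda_0e(w)+c|w|_\Gamma^2\le C\big(h\|w\|^2+\|w\|\,\|Lw\|+|Bw|_\Gamma^2\big). \tag{8}$$
*The same holds, in distributions in $t$, for $w=WV$ with $W\in\mathcal T^s$. In that case the boundary value $w|_\Gamma:=W(V|_\Gamma)$ belongs to $L^2_{\rm loc}([0,T);L^2(\Gamma))$, and $Bw=[B,W]V$ on $\Gamma$.*

*Proof.* For $w\in\mathcal X^1$, integration by parts gives
$$e(w)'+\int_\Gamma w\cdot MA_\nu w=\int_\Omega w\cdot\Big(\partial_tM+\sum_j\partial_j(MA_j)+MQ_0+Q_0^\top M\Big)w+2\int_\Omega w\cdot MLw,$$
where the derivatives of $M$ and $MA_j$ are total derivatives. Sobolev's embedding and (5) give $|V|+|\nabla_{t,x}V|\le Ch$. By (H1), the matrix in brackets is therefore at most $-2\lambda_0M+ChI$. With (6), this proves (8).

For the second claim we use difference quotients. Write $W=YW'$ with $Y\in\mathcal T$, and put $u=W'V\in\mathcal X^1$. The flow $\Theta_\tau$ of $Y$ preserves $\mathbb R\times\Omega$ and $\mathbb R\times\Gamma$. On a compact time interval, set $\Delta_\tau u=(u\circ\Theta_\tau-u)/\tau\in\mathcal X^1$ and let $\tau\downarrow0$. We have three limits.

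- $\Delta_\tau u\to w$ in $C_tL^2(\Omega)$.
- $L\Delta_\tau u\to YLu+[L,Y]u=Lw$ in $L^2_tL^2(\Omega)$. Indeed, $Lu\in H^1$ by Lemma 1(b). Moreover, with $\partial_0=\partial_t$ and $A_0=I$,
$$[L,\Delta_\tau]u=\sum_{k=0}^d\tau^{-1}\Big(\sum_{j=0}^dA_j\,\partial_j\Theta_\tau^k-A_k\circ\Theta_\tau\Big)(\partial_ku)\circ\Theta_\tau .$$
The coefficients here converge uniformly to those of $[L,Y]$, because the $A_j$ are $C^1$ in $(t,x)$.
- $B\Delta_\tau u=\Delta_\tau(Bu)-(\Delta_\tau B)(u\circ\Theta_\tau)\to[B,W]V$ in $C_tL^2(\Gamma)$. Indeed, $BV=0$ on $\Gamma$, so $Bu$ has the same trace as $[B,W']V\in\mathcal X^2$.

Integrate (8) in time for $\Delta_\tau u-\Delta_{\tau'}u$. The three limits show that the traces of $\Delta_\tau u$ are Cauchy in $L^2_tL^2(\Gamma)$. Their limit is the distribution $Y(u|_\Gamma)=W(V|_\Gamma)$. We can now pass to the limit in the integrated form of (8) for $\Delta_\tau u$. ∎

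The last lemma replaces elliptic boundary theory. It involves no boundary condition. Write $\nabla'=(\partial_1,\dots,\partial_m)$ and $P=\sum_{j\le m}A_j^0\partial_j$.

**Lemma 3 (gradient bounds).** *Every $v\in H^1(\Omega)$ satisfies*
$$\|\nabla'v\|^2\le C\Big(\|Pv\|^2+\sum_j\|X_jv\|^2\Big). \tag{9}$$
*If also $v|_\Gamma\in H^1(\Gamma)$, then for $0<\varepsilon\le\rho_0$,*
$$\|\nabla'v\|^2\le C\Big(\|Pv\|^2+\varepsilon\sum_j|X_jv|_\Gamma^2+\varepsilon^{-1}|v|_\Gamma^2\Big), \tag{10}$$
*with $C$ independent of $\varepsilon$.*

*Proof.* Each unit vector $\xi\in\mathbb R^m$ is the outward normal of $\omega$ at a point where $y\mapsto\xi\cdot y$ is maximal on $\overline\omega$. So (H2) gives
$$\Big|\sum_{j\le m}\xi_jA_j^0\,z\Big|\ge c\,|\xi|\,|z|\qquad(\xi\in\mathbb R^m,\ z\in\mathbb C^n). \tag{11}$$

At each $x\in\overline\Omega$, the linear map $\nabla'v\mapsto(Pv,X_1v,\dots,X_mv)$ is injective. Indeed, if every $X_jv$ vanishes, then $\partial_jv=\nu_jz$ for one vector $z$ and all $j\le m$. If also $Pv=0$, then (11) gives $|\nu|\,|z|=0$, so $\nabla'v=0$. By compactness, (9) holds pointwise.

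For (10), define $g(p-\rho\nu(p))=(1-\rho/\varepsilon)\,v(p)$ for $0\le\rho\le\varepsilon$, and $g=0$ elsewhere. In this layer,
$$|\nabla'g|^2\le C\Big(\sum_j|X_jv(p)|^2+\varepsilon^{-2}|v(p)|^2\Big).$$
Integrating over the layer gives
$$\|\nabla'g\|^2\le C\Big(\varepsilon\sum_j|X_jv|_\Gamma^2+\varepsilon^{-1}|v|_\Gamma^2\Big).$$
The function $v-g$ has zero trace, so its extension by zero belongs to $H^1(\mathbb R^m\times\mathbb T^{d-m})$. Plancherel's theorem in $\mathbb R^m$ and (11) give
$$\|\nabla'(v-g)\|\le C\|P(v-g)\|\le C(\|Pv\|+\|\nabla'g\|).$$
The last two inequalities prove (10). ∎

## 4. Proof of the theorem

Set
$$E_0=e(V),\qquad E_{\mathcal Z}=\sum_{W\in\mathcal Z^s}e(WV),\qquad E_{\mathcal T}=\sum_{W\in\mathcal T^s}e(WV),\qquad D=\sum_{W\in\mathcal T^s}|WV|_\Gamma^2 .$$
The three energies are continuous in $t$. By Lemma 1(a), each is at most $Ch^2$.

**Step 1. Energy inequalities.** We apply Lemma 2 three times.

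- For $w=V$, we have $Bw=0$ and $\|Lw\|\le Ch\|V\|$.
- For $w=WV$ with $W\in\mathcal T^s$, Lemma 1 gives $|Bw|_\Gamma^2\le CR$ and $\|w\|+\|Lw\|\le Ch$.
- If moreover $W\in\mathcal Z^s$, then $[L_0,W]=0$, so $\|Lw\|\le Ch^2$.

Since $h^3\le R\le2h^2$, we obtain
$$E_0'+2\lambda_0E_0\le CrE_0, \tag{12}$$
$$E_{\mathcal T}'+2\lambda_0E_{\mathcal T}+cD\le Ch^2, \tag{13}$$
$$E_{\mathcal Z}'+2\lambda_0E_{\mathcal Z}\le CR. \tag{14}$$

**Step 2. Exchanging letters.** We claim that, for almost every $t$ and all $0<\varepsilon\le\rho_0$,
$$h^2\le C(E_{\mathcal T}+R),\qquad E_{\mathcal T}\le C(E_{\mathcal Z}+\varepsilon D+\varepsilon^{-1}R), \tag{15}$$
with $C$ independent of $\varepsilon$.

Let $W'$ be a word of length $s-1$ and put $u=W'V$. Then
$$Pu=Lu+Q_0u-\sum_ja_j\partial_ju-\partial_tu-\sum_{j>m}A_j^0\partial_ju .$$
By Lemma 1, the squared norms of the first three terms are at most $CR$, and so is $|u|_\Gamma^2$. In particular,
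$$\|Pu\|^2\le C\Big(\sum_{Z\in\mathcal Z}\|Zu\|^2+R\Big).$$
Insert this in (9) and (10). For every letter $Y$ we get
$$\|YW'V\|^2\le C\Big(\sum_{X\in\mathcal T}\|XW'V\|^2+R\Big), \tag{16}$$
$$\|YW'V\|^2\le C\Big(\sum_{Z\in\mathcal Z}\|ZW'V\|^2+\varepsilon D+\varepsilon^{-1}R\Big)\qquad\text{if }W'\in\mathcal T^{s-1}. \tag{17}$$
For (17) we used that $u|_\Gamma\in H^1(\Gamma)$ for almost every $t$, by Lemma 2.

Any letter of a word $W$ of length $s$ can be moved to the front. By Lemma 1(a), this changes $WV$ by a term of squared norm at most $CR$. Thus (16) replaces any one letter by letters of $\mathcal T$. Using it at most $s$ times on each spatial derivative of order $s$, and noting that $\|V\|_{s-1}^2\le R$, gives the first inequality in (15). In the same way, at most $s$ uses of (17) turn a word of $\mathcal T^s$ into words of $\mathcal Z^s$. This gives the second.

**Step 3. The Lyapunov functional.** Let $\mu=\lambda_0-\lambda>0$. Add $h^2$ to both sides of (13) and use (15):
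$$E_{\mathcal T}'+2\lambda E_{\mathcal T}+cD+h^2\le C_1(E_{\mathcal Z}+\varepsilon D+\varepsilon^{-1}R).$$
Fix $\varepsilon$ so that $C_1\varepsilon\le c$. The boundary dissipation then absorbs the term $C_1\varepsilon D$.

Put $G=E_{\mathcal T}+\frac{C_1}{2\mu}E_{\mathcal Z}$. Adding $\frac{C_1}{2\mu}$ times (14) absorbs the term $C_1E_{\mathcal Z}$. Together with (15), this gives a constant $C_2$ such that
$$G'+2\lambda G+h^2\le C_2R,\qquad h^2\le C_2(G+R).$$

By (7) and (12), we can fix $\theta$ and $r$ so small that, for some $C_3>0$,
$$C_2R\le\tfrac12h^2+C_3E_0,\qquad E_0'+2\lambda E_0\le-\mu E_0 .$$
The continuous function $F=G+\frac{C_3}{\mu}E_0$ therefore satisfies
$$F'+2\lambda F\le0\ \text{ in distributions},\qquad C^{-1}h^2\le F\le Ch^2 .$$
Hence
$$h(t)\le C_*e^{-\lambda t}h(0) \tag{18}$$
on every interval $[0,T)$ on which $h\le r$. The constant $C_*\ge1$ does not depend on $T$.

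**Step 4. Continuation.** Take compatible data with $h(0)\le r/(2C_*)$, and let $V$ be the maximal solution. By (18), $h\le r/2$ for as long as $h\le r$. Since $h$ is continuous, it never reaches $r$. The solution is therefore global, and (18) holds for all $t\ge0$.

Returning from $V$ to $U$ gives the global solution and the stated decay. Any other solution in $\mathcal X^s$ with the same data agrees with this one while it stays small, by local uniqueness. By continuity, it agrees for all time. ∎

## References

1. S. Agmon, A. Douglis, L. Nirenberg, *Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II*, Comm. Pure Appl. Math. 17 (1964).
2. T. Auphan, *Penalization for non-linear hyperbolic system*, arXiv:1312.4919.
3. J.-M. Coron, B. d'Andréa-Novel, G. Bastin, *A strict Lyapunov function for boundary control of hyperbolic systems of conservation laws*, IEEE Trans. Automat. Control 52 (2007).
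4. G. Faye, L. M. Rodrigues, *Exponential asymptotic stability of Riemann shocks of hyperbolic systems of balance laws*, arXiv:2207.12686.
5. M. Herty, F. Thein, *Boundary feedback control for hyperbolic systems*, ESAIM Control Optim. Calc. Var. (2024).
6. P. D. Lax, R. S. Phillips, *Local boundary conditions for dissipative symmetric linear differential operators*, Comm. Pure Appl. Math. 13 (1960).
7. C. Mascia, K. Zumbrun, *Stability of large-amplitude shock profiles of general relaxation systems*, SIAM J. Math. Anal. 37 (2005).
8. M. Pokojovy, R. Schnaubelt, *Boundary stabilization of quasilinear Maxwell equations*, J. Differential Equations 268 (2020).
9. J. Rauch, F. Massey, *Differentiability of solutions to hyperbolic initial-boundary value problems*, Trans. Amer. Math. Soc. 189 (1974).
10. S. Schochet, *The compressible Euler equations in a bounded domain: existence of solutions and the incompressible limit*, Comm. Math. Phys. 104 (1986).
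11. H. Yang, *Boundary stabilization of multi-dimensional first-order quasilinear hyperbolic systems*, arXiv:2610.13577 (2026).
12. H. Yang, W.-A. Yong, *Feedback boundary control of multi-dimensional hyperbolic systems with relaxation*, Automatica (2024).
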